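# Completion Time Minimization for Truck-and-Drone Delivery Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A truck can shorten a delivery round by carrying a drone that flies parcels to customers one at a time. However, the known worst-case guarantees for routing such a pair deteriorate as the drone becomes faster or the customers more numerous. In this paper, we give approximation schemes for the two standard models in Euclidean space of any fixed dimension, with the ratio of the two speeds being part of the input. For the *horsefly problem*, where the vehicles may meet anywhere, it is shown that a schedule within a factor $1+\varepsilon$ of the minimum completion time can be found in deterministic polynomial time for every fixed $\varepsilon>0$. The algorithm keeps stretches of the truck's route in stock for later flights, and rounds this stock to one of polynomially many "staircases". Furthermore, for the *traveling salesman problem with drone*, where the vehicles meet only at the depot or at customers and the truck keeps delivering during flights, we obtain the same accuracy in quasi-polynomial time.

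## I. Introduction

Pairing a truck with a drone has been studied intensively as a way to speed up parcel delivery since the work of Murray and Chu [1]. The truck holds all the parcels, while the drone is $\alpha\ge1$ times faster but must return to the truck after each delivery. Two models have become standard. In the *traveling salesman problem with drone* (TSP-D) of Agatz, Bouman and Schmidt [2], the vehicles meet at the depot or at customers. In the *horsefly problem* of Carlsson and Song [3], they may meet anywhere. The latter is also the unlimited-range case of the mothership and carrier-vehicle problems [4], [5].

Compared with the large literature on exact methods and heuristics (see [6]), little is known about worst-case guarantees. For the TSP-D, a $(2+\alpha)$-approximation was given in [2] and improved to $\min\{3/2+\alpha,\,1+\sqrt n\}$ in [7], where $n$ is the number of customers. For a more general metric model with several drones, constant factors are impossible unless P = NP [8]. For the horsefly problem, [3] determines the order of the optimum for random customers, and an optimal truck-only tour is an $\alpha$-approximation. We also recall an $O(\log n)$-approximation in the plane by Carlsson, Jia, Mitchell and Telang, for which we have no citable source. Other recent guarantees concern a truck on a prescribed line [9], [10], a single relayed parcel [11], or a vehicle that reloads at a fixed depot [12]. To our knowledge, no approximation scheme was known for either model, even in the plane with a fixed $\alpha>1$.

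The natural tool is Arora's dynamic program over a random dissection [13], but the coupling of the two vehicles creates two obstacles. On one hand, flights of a fast drone are cheap, so many of them cross each cell boundary, and each must still return to the truck. On the other hand, a flight costs nothing extra if the truck drives usefully in the meantime. A flight of length $f$ needs an uninterrupted stretch of route of length about $f/\alpha$ for this purpose. Hence customers at about $\log\alpha$ different distance scales compete for the route inside one cell, and counting the stretches of each length leads to $n^{\Theta(\log\alpha)}$ states. Our contributions are the following.

- We first show that a route can be made to leave every cell through a constant number of vertices, apart from a set of protected edges that may depend on the dissection.
- Then, for the horsefly problem, we compute *anchors* that are cheap to visit and give every customer a fallback price. We also show that the available stretches can be rounded to a staircase with $n^{O(1)}$ possible shapes.
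- Next, we combine these results into a deterministic polynomial-time approximation scheme (PTAS) for the horsefly problem, valid for all speed ratios (Theorem 1).
- Lastly, we extend the method to a quasi-polynomial-time approximation scheme for the Euclidean TSP-D, again for all speed ratios (Theorem 2).

Several ingredients adapt earlier ideas. The random dissection and bottom-up patching are from [13], and their use for assignment costs goes back to [14]. The anchors are a deterministic form of the sampling of Gupta, Kumar and Roughgarden [15], with a greedy choice of disjoint neighborhoods as in [16]. Paying a fallback price for badly cut customers follows [17]. The staircase rounding is related to linear grouping in bin packing [18].

Section II defines the two problems, and Section III treats the dissection. Sections IV and V present the schemes for the horsefly problem and the TSP-D, respectively. Section VI lists open questions. The longer proofs are in the appendices.

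## II. System Model and Problem Formulation

Consider a depot $o$ and a set $P$ of $n\ge2$ customers in $\mathbb R^d$, where $d\ge2$ is fixed. The depot and the customers are called *nodes*, and several of them may share a location. The truck has maximum speed $1$ and the drone has maximum speed $\alpha\ge1$. The coordinates and $\alpha$ are rational inputs. The drone has unlimited range, and handling takes no time.

There are two kinds of *operations* from a point $a$ to a point $b$. In a *move*, the truck carries the drone, which takes time $|a-b|$. In a *sortie*, the truck follows a polygonal path $\Gamma$ from $a$ to $b$ while the drone serves one customer $p$. The flight length and the duration of the sortie are
$$f=|a-p|+|p-b|,\qquad \tau=\max\{|\Gamma|,\ f/\alpha\}.\tag{1}$$
A sortie with $|\Gamma|=0$ is a *round trip*. A *schedule* is a chain of operations from $o$ to $o$, and its duration $T$ is the sum of their durations. The horsefly problem and the TSP-D are, respectively,

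$$\text{(P1):}\quad\min\ T\quad\text{s.t. every customer is served by a sortie;}$$

$$\begin{aligned}\text{(P2):}\quad\min\ T\quad\text{s.t. }&\text{every operation starts and ends at a node,}\\&\text{every customer is served by a sortie or visited by the truck.}\end{aligned}$$

In (P1), each $\Gamma$ may be taken to be a segment, and a delivery by the truck is the sortie with $a=b=p$. In (P2), round trips and repeated visits are allowed, as in [2]. We write $\mathrm{OPT}$ for the optimal value of the problem under discussion.

Three elementary facts will be used. First, by canceling redundant flights and shortcutting, every schedule can be reduced to at most one sortie per customer and $O(n)$ segments. Second, operations are reversible. Thus, if a collection of operations, viewed as edges $\{a,b\}$, forms a connected multigraph with even degrees that contains $o$, an Euler tour orders it into a schedule. Third, a sortie can be *parked*, that is, replaced by moves along $\Gamma$ and a round trip from the end of $\Gamma$ nearer to $p$. The round trip takes time at most $f/\alpha$, so parking adds at most $|\Gamma|$ to the duration.

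Throughout, $1/\varepsilon$ is a power of two that exceeds a sufficiently large constant depending on $d$. Constants in $O(\cdot)$ depend only on $d$, while those in $O_\varepsilon(\cdot)$ may also depend on $\varepsilon$. It suffices to obtain the ratio $1+O(\varepsilon)$. For a multigraph $G$, let $|G|$ be its total length and $e(G)$ its number of edges. Let $[t]^+=\max\{t,0\}$.

## III. Route Simplification with Random Dissection

We begin by reducing the input to a grid of polynomial size.

**Lemma 1.** For both problems, it suffices to treat instances in which $\alpha\le n/\varepsilon$, all nodes are integer points, and $n/\varepsilon^2\le\mathrm{OPT}\le O(n^2/\varepsilon^2)$.

*Proof:* See Appendix A. ∎

Let $L$ be the least power of two with $L\ge n^3/\varepsilon^6$, and place $o$ at the center of $[0,L)^d$. Since $\alpha\,\mathrm{OPT}=O(\varepsilon^3L)$, every schedule of duration $O(\mathrm{OPT})$ stays inside this cube.

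For a shift $v\in\{0,\dots,L-1\}^d$, the *root cell* is $\{0,\dots,2L-1\}^d-v$. Each cell is split into $2^d$ children of half the side, down to single points. There are $h=\log_2L+2=O_\varepsilon(\log n)$ levels. For uniformly random $v$ and a fixed set $X$ of integer points of $[0,L)^d$, a union bound over the coordinates gives
$$\Pr[X\text{ is not inside one cell of side }s]\le d\,\mathrm{diam}(X)/s.\tag{2}$$

We need two standard facts about trees. Any $k$ points in a region of diameter $s$ have a spanning tree of length
$$O(s\,k^{1-1/d}),\tag{3}$$
because two of the points are within distance $O(sk^{-1/d})$ and one can induct on $k$. Moreover, any even-sized set of vertices of a tree can be made its set of odd-degree vertices by doubling some edges, working from the leaves to a root.

Let $\partial_GC$ be the set of vertices of $G$ in a cell $C$ that have a neighbor outside $C$. We say that $G_1$ *replaces* $G_0$ if it contains all vertices of $G_0$, has the same odd-degree vertices, and connects every pair of vertices connected in $G_0$.

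**Lemma 2.** Let $G$ be a multigraph on integer points of $[0,L)^d$ that does not depend on $v$. There is a number $Z=Z(v)$ with $\mathbb E Z=O(\varepsilon|G|+e(G))$ such that the following holds for every $v$. Every submultigraph $G_0$ of $G$ is replaced by a multigraph $G_1$ on integer points of the bounding box of $G$ with
$$|G_1|\le|G_0|+Z,\qquad |\partial_{G_1}C|\le2d\,\varepsilon^{-d}\ \text{ for every cell }C.$$

*Proof:* See Appendix B. ∎

The same $Z$ works for all $G_0$. We may therefore look at the shift before deciding which edges to protect for the drone's use.

## IV. Delivery with Free Rendezvous Locations

This section treats (P1). The first two subsections remove the two obstacles described in Section I, and the third gives the algorithm.

### A. Anchors and Fallback Prices

If the truck visits a set $S$ of *anchors* with the drone on board, any customer $p$ can be served at the additional cost
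$$\pi_p=2\,\mathrm{dist}(p,S)/\alpha .$$

**Lemma 3.** One can compute in polynomial time a list of at most $\lceil\alpha/\varepsilon\rceil$ sets $S$, with $o\in S\subseteq P\cup\{o\}$, that has the following property. For every schedule for (P1) of duration $T$, with one sortie per customer and launch points $a_p$, some $S$ in the list satisfies
$$\sum_{p\in S\setminus\{o\}}|p-a_p|\le\varepsilon T,\qquad\sum_{p\in P}\pi_p\le60\,T/\varepsilon.\tag{4}$$

*Proof:* See Appendix C. ∎

Lemma 3 shows that visiting the anchors is nearly free, and that each customer may use its fallback with probability $O(\varepsilon^2)$.

### B. Staircase Rounding of the Available Route

A *size* is a number $\mu2^j$ with *mantissa* $\mu\in\{1,1+\varepsilon,\dots,2-\varepsilon\}$ and integer *exponent* $0\le j<h$. A *slot* of size $\ell$ is a segment of the truck's route, of length at least $\ell$, that is set aside for a sortie. For a fixed mantissa, a *stock* is a vector $x\in\mathbb Z_{\ge0}^h$, where $x_j$ counts the slots of exponent $j$. Define the non-increasing staircase
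$$F_x(j)=\sum_{i\ge j}2^ix_i,$$
and write $y\preceq x$ if $F_y(j)\le F_x(j)$ for all $j$. This relation is preserved under addition. The notation $y\le x$ is coordinatewise.

**Lemma 4.** (a) If $y\preceq x$, then the slots of $y$ can be cut, without overlap, from those of $x$.

(b) There is an explicit family $\mathcal Y$ of $n^{O_\varepsilon(1)}$ stocks such that, for every stock $x$ with $F_x(0)\le L$, there exist a stock $x'\le x$ and $y\in\mathcal Y$ with
$$x'\preceq y\preceq x,\qquad F_{x'}(0)\ge(1-\varepsilon/h)F_x(0).$$

*Proof:* See Appendix D. ∎

Thus a member of $\mathcal Y$ can stand in for any stock at a relative loss of $\varepsilon/h$. This loss can be afforded at each of the $h$ levels.

### C. Approximation Scheme for (P1)

Fix $S$ and $v$. The *tiles* of a cell of side $s$ are its subcells of side $\max\{1,\varepsilon^3s\}$. Each tile of a child lies in a tile of the parent. Let $D(A,A')$ be the largest distance between points of tiles $A$ and $A'$.

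The dynamic program builds the truck's route as a multigraph. A *record* of a multigraph consists of a set $B$ of its vertices, the partition of $B$ by connected components, and the degree parities on $B$. We require that every component meets $B$ and that every vertex outside $B$ has even degree. Put $R=(5/\varepsilon^2)^d$. A *state* of a cell $C$ of side $s$ consists of:

- a record with $B\subseteq C$ and $|B|\le R$, where $o\in B$ if $o\in C$;
- for each tile, the number of its *pending* customers and a bit that *marks* it as containing a vertex;
- for each unordered pair of tiles $\{A,A'\}$ and each mantissa, a stock of slots with ends in these tiles. If $A=A'$, the stock belongs to $\mathcal Y$. Otherwise, its entries are at most $n$ and its sizes lie in $[\varepsilon^4s,ds]$.

At a leaf $\{x\}$, either $x$ is a vertex, in which case $B=\{x\}$, its degree is zero and the tile is marked, or $B=\emptyset$ and the tile is unmarked. The first option is compulsory if $x\in S$. Each customer at $x$ either pays $\pi_p$ or becomes pending. All stocks are empty.

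At any other cell $C$, a *transition* chooses one state for each child and performs four steps.

1) *Connect.* Add edges between points of the sets $B$ of different children, at most $n+2$ copies per pair, and pay their length. Declare some of the new edges to be slots, each with a size in $[\varepsilon s,ds]$ that does not exceed its length. Choose a subset of the union of the children's sets $B$ that gives a record of the resulting multigraph. This can be checked from the children's records.

2) *Merge.* Mark a tile of $C$ if it contains a marked tile of a child. Add up the pending customers by tile. Add up the stocks, including the new slots, by pair of tiles and mantissa.

3) *Serve.* Serve some pending customers, which then cease to be pending. A customer in tile $E$ uses either a round trip from a marked tile $A$, or a slot of size $\ell$ from a pair $\{A,A'\}$, where $\varepsilon^4s\le\alpha\ell\le s$. The respective prices are
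$$\frac{2D(A,E)}{\alpha}\qquad\text{and}\qquad\left[\frac{D(A,E)+D(E,A')}{\alpha}-\ell\right]^+.\tag{5}$$

4) *Restock.* For each pair and mantissa, let $x$ be the merged stock and $z$ the stock used in Step 3. Choose a permitted stock $y$ for the new state with $y+z\preceq x$ if $A=A'$, and with $y+z\le x$ otherwise.

A *solution* is a consistent choice of leaf states and transitions such that, at the root, $B=\{o\}$, the degree of $o$ is even, and no customer is pending. Its cost is the total amount paid.

**Lemma 5.** A cheapest solution can be found in time $n^{O_\varepsilon(1)}$. Every solution yields a schedule for (P1) whose duration is at most its cost.

*Proof:* A state or transition is specified by $O_\varepsilon(1)$ grid points, polynomially bounded integers and members of $\mathcal Y$. Here we use that each stated range of sizes contains $O_\varepsilon(1)$ sizes. There are $O(L^d)$ cells, so bottom-up minimization takes polynomial time. Lengths and prices can be rounded up to multiples of a sufficiently small inverse polynomial, at a total error below $1$, which we ignore.

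By induction over the cells, every marked tile contains a vertex. Moreover, the stock of a pair $\{A,A'\}$ is realized by segments of edge copies with ends in the convex hulls of $A$ and $A'$, and these segments overlap neither each other nor the slots already used. Indeed, segments are cut only when $A=A'$. Lemma 4(a) then supplies the cuts, and convexity keeps the new ends in the hull of $A$.

At the root, the multigraph is connected, has even degrees and contains $S$. Follow an Euler tour and fly each assigned sortie along its slot. By (1), a sortie takes at most the length of its slot plus its price in (5). The remaining customers are served by round trips from vertices of marked tiles or from anchors, within the amounts that they paid. ∎

**Lemma 6.** For some $S$ in the list of Lemma 3 and some shift $v$, there is a solution of cost at most $(1+O(\varepsilon))\mathrm{OPT}$.

*Proof:* See Appendix E. ∎

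Algorithm 1 collects the steps.

> **Algorithm 1:** Approximation scheme for the horsefly problem.
> 1. If $\alpha>n/\varepsilon$, serve all customers by round trips from $o$ and stop.
> 2. Round the instance by Lemma 1 and compute the list of Lemma 3.
> 3. For every $S$ in the list and every shift $v$, find a cheapest solution.
> 4. Convert the best one into a schedule by Lemma 5, and undo the rounding.

**Theorem 1.** For every fixed $d\ge2$ and $\varepsilon>0$, the horsefly problem in $\mathbb R^d$, with $\alpha\ge1$ part of the input, has a deterministic polynomial-time $(1+\varepsilon)$-approximation algorithm.

*Proof:* There are at most $\lceil n/\varepsilon^2\rceil L^d$ pairs $(S,v)$. The claim follows from Lemmas 1, 5 and 6 after rescaling $\varepsilon$. ∎

For $\alpha=1$, problem (P1) is the Euclidean traveling salesman problem. That problem is strongly NP-hard [19] and has no fully polynomial scheme unless P = NP. Hence the running time in Theorem 1 cannot be expected to be polynomial in $1/\varepsilon$ as well.

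## V. Delivery with Rendezvous at Nodes

In (P2), the truck serves customers during a sortie, so a slot is a winding path that must itself be optimized. We keep such paths apart from the *main graph*, on which the drone is available. When many paths of similar duration lie close together, we pool them into one closed walk.

Put $m_0=\varepsilon^{-3d}$. A *run* in a cell $Q$ of side $s$ consists of a size $\ell\in[\varepsilon s,2\varepsilon s)$, a multiplicity $m\le n$, nodes $a,b\in Q$, and a connected multigraph $W$ on points of $Q$ with an Euler trail from $a$ to $b$. We require either $m=1$, or
$$m\ge m_0,\qquad a=b,\qquad\alpha\ge\varepsilon^{-2}.\tag{6}$$
The run costs $\max\{|W|,m\ell\}$. It counts as a free edge $\{a,b\}$ of the main graph, and supplies $m$ slots of size $\ell$ to the pair of tiles containing $a$ and $b$.

The dynamic program of Section IV-C is changed as follows.

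- Tiles have side $\max\{1,s/K\}$, where $K$ is the least power of two with $K\ge h/\varepsilon^2$. We take $S=\{o\}$ and allow no fallback. Every stock with entries at most $n$ is permitted, any size may be used in Step 3, and Step 4 always requires $y+z\le x$.
- Each non-leaf cell owns $R'=\varepsilon^{-4d-2}$ *run indices*. For every index of every proper ancestor of $C$, the state of $C$ holds a record with $|B|\le R$ and the length built so far, which is at most $L$ and is rounded as in Lemma 5. Edges are added to these graphs as in Step 1, but their length is recorded instead of paid. The record of the main graph may have $R+2hR'$ points.
- At a leaf $\{x\}$, we decide separately for each graph whether $x$ is a vertex. If it is a vertex of some graph, the customers at $x$ may be declared served. Otherwise they are pending. The leaf is marked exactly when $x$ is both a node and a vertex of the main graph.
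- Slots come only from runs. In Step 1 at $Q$, each index of $Q$ either has an empty graph or is closed as a run, whose cost is then paid. Its record must have $B=\{a,b\}$, one component, and the parities of a trail from $a$ to $b$. The nodes $a$ and $b$ must also occur in the children's records of the main graph.

**Theorem 2.** For every fixed $d\ge2$ and $\varepsilon>0$, the TSP-D in $\mathbb R^d$, with $\alpha\ge1$ part of the input, has a deterministic $(1+\varepsilon)$-approximation algorithm. After polynomial-time preprocessing, it runs in time $n^{O_\varepsilon((\log n)^{3d+1})}$.

*Proof:* See Appendix F. ∎

Theorem 2 implies that the Euclidean TSP-D in fixed dimension is not APX-hard unless every problem in NP can be solved in quasi-polynomial time.

## VI. Conclusions and Future Work

We have shown that the completion time of a truck and a drone in fixed dimension can be approximated arbitrarily well, whatever their speed ratio. The running time is polynomial when the vehicles may meet anywhere, and quasi-polynomial for the TSP-D. The exponents are large, so the results concern complexity rather than practical computation. The following questions remain open.

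- *A PTAS for the TSP-D:* Our scheme for (P2) is not polynomial even for fixed $\alpha$. One obstacle is that runs of logarithmically many scales may serve customers in the same cell.
- *Limited flight range:* A fallback flight from an anchor may exceed a range limit, so Lemma 3 would need a substitute.
- *Several drones:* Sorties may then overlap in time, and a schedule no longer splits into operations that can be freely reordered.

## Appendix A: Proof of Lemma 1

Let $\Delta=\max_p|p-o|$, which we may assume is positive. Some vehicle travels to the farthest customer and back, and round trips from $o$ form a feasible schedule. Hence
$$2\Delta/\alpha\le\mathrm{OPT}\le2n\Delta/\alpha.\tag{7}$$
In an optimal schedule, the truck stays within distance $\mathrm{OPT}$ of $o$. The round trip from $o$ to $p$ therefore takes at most $\tau_p+2\,\mathrm{OPT}/\alpha$, where $\tau_p$ is the duration of the sortie serving $p$, or zero if there is none. If $\alpha>n/\varepsilon$, these round trips take at most $(1+2\varepsilon)\mathrm{OPT}$ in total.

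Otherwise, translate $o$ to the origin, scale so that $\alpha n/\varepsilon^2\le\Delta\le2\alpha n/\varepsilon^2$, and round the customers to integer points. This changes $\Delta$ by less than a factor of two, so (7) gives the stated bounds.

A schedule with $O(n)$ segments can be transferred in either direction between the two instances at cost $O(n)=O(\varepsilon^2)\mathrm{OPT}$. When undoing the rounding in (P2), represent each rounded location by one of its nodes, and use a detour of length $O(1)$ for each further customer served there by the truck. ∎

## Appendix B: Proof of Lemma 2

Let $\beta=1/\varepsilon$, call the cells of side $\beta$ *blocks*, and condition on $v\bmod\beta$. A *wall* is a hyperplane $x_i=t-\tfrac12$ that separates adjacent blocks. A *link* is a unit lattice edge that crosses a wall.

*Subdivision.* An edge $e$ of $G$ crosses $k\le d(\varepsilon|e|+1)$ walls. Round a point moving along $e$ to the lattice, changing one coordinate at a time, and straighten every maximal part of the resulting path that lies in one block. This gives a path of length at most $|e|+O(k+1)$, made of $k$ links and of edges inside blocks. The total number of links is $X=O(\varepsilon|G|+e(G))$, and the total added length obeys the same bound. Subdivide $G_0$ in the same way.

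*Choice of patches.* Fix a wall $H$ that is orthogonal to direction $i$ and crossed by $X_H>0$ links of the subdivided $G$. The coordinates of $v$ other than $v_i$ divide $H$ into nested *faces* of sides $\beta,2\beta,\dots,L$. Initially, all links on $H$ are *active*, with parallel copies identified.

For $s=\beta,2\beta,\dots,L$ in turn, consider each face of side $s$ that has $k>\varepsilon^{-d}$ active links. Call these $k$ links a *patch* of side $s$, and deactivate all but one of them. The values of $k$ over all patches on $H$ sum to at most $2X_H$. Given $v\bmod\beta$, this process depends on neither $v_i$ nor $G_0$.

*Execution.* Let $s(H)\le L$ be the largest side of cells that have $H$ as a boundary. Execute the patches of side $s\le s(H)$ in increasing order of $s$, as follows. Delete from the current graph all copies of the $k$ links that are present. Insert a tree on their $2k$ ends, formed by the link that stays active and a spanning tree satisfying (3) on each side of $H$. Double some edges of this tree to restore all parities. The edges of the two side trees are never regarded as links and are never deleted.

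Each execution produces a replacement of the current graph, and all links that remain in it are active. Let $G_1$ be the result after all walls have been treated. All of its vertices lie in the bounding box of $G$.

*Length.* A patch costs $O(sk^{1-1/d})=O(\varepsilon sk)$, even if all its edges are doubled. It is executed with probability $\Pr[s(H)\ge s]=\beta/s$ over $v_i$. The expected cost on $H$ is thus $O(X_H)$. Let $Z$ be the length added by subdividing $G$, plus twice the length of all executed trees. Then $Z$ does not depend on $G_0$ and has the required mean.

*Boundary vertices.* A cell of side at most $\beta$ has at most $\varepsilon^{-d}$ points. Let $C$ have side $s>\beta$. An edge of $G_1$ that leaves $C$ is a link or a side-tree edge of some wall $H$. If $s>s(H)$, both ends of such an edge lie in the same cell of side $s$. Hence $s\le s(H)$, and $H$ bounds $C$ along a face of side $s$.

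Side trees of patches of side at most $s$ do not leave $C$. All later side trees of $H$, and all its remaining links, meet $C$ only in ends of links that were active on this face after stage $s$. There are at most $\varepsilon^{-d}$ such links, and $C$ has $2d$ faces. ∎

## Appendix C: Proof of Lemma 3

Put $m=\lceil\alpha/\varepsilon\rceil\le2\alpha/\varepsilon$ and $u_p=|p-a_p|$. By (1), $\sum_pu_p\le\alpha T$. If $n<2m$, take $S=\{o\}$. Since $|p-o|\le u_p+T$, we get $\sum_p\pi_p\le2T+2nT/\alpha\le10T/\varepsilon$.

Now let $n\ge2m$. Let $N(p)$ consist of $m$ customers nearest to $p$, including $p$, and let $\rho_p$ be their largest distance from $p$. Scan the customers by non-decreasing $\rho_p$, and keep $p$ if $N(p)$ is disjoint from the sets of all customers kept earlier. Order each kept set arbitrarily. For $1\le i\le m$, let $S_i$ consist of $o$ and the $i$th member of every kept set.

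The sets $S_i\setminus\{o\}$ are disjoint. One of them therefore has $\sum u_p\le\alpha T/m\le\varepsilon T$, which is the first inequality of (4).

Every $N(p)$ meets a kept set $N(c)$ with $\rho_c\le\rho_p$. Hence $\mathrm{dist}(p,S_i)\le3\rho_p$ for all $i$. To bound the radii, number the customers cyclically in their order of service, and let $I_j=\{j,\dots,j+2m-1\}$. At least $m$ indices $k\in I_j$ satisfy $u_k\le\frac1m\sum_{i\in I_j}u_i$. By the triangle inequality,
$$\rho_j\le u_j+\sum_{i\in I_j}|a_i-a_{i+1}|+\frac1m\sum_{i\in I_j}u_i.$$
Summing over $j$ and using $\sum_i|a_i-a_{i+1}|\le T$ gives $\sum_j\rho_j\le(3\alpha+2m)T\le5mT$. Therefore $\sum_p\pi_p\le30mT/\alpha\le60T/\varepsilon$ for every $S_i$. ∎

## Appendix D: Proof of Lemma 4

Measure lengths in units of the mantissa.

(a) Cut the slots of $y$ in non-increasing order of size. When a slot of exponent $j$ is due, the unused sizes of the slots of $x$ with exponent at least $j$ are multiples of $2^j$. They sum to at least $F_x(j)-F_y(j)+2^j\ge2^j$, so one of them is large enough.

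(b) Let $\mathcal Y$ consist of the stocks $y$ for which, for some $U=2^u$ with $0\le u<h$, all values of $F_y$ lie in $\{0,U,2U,\dots,(2h/\varepsilon)U\}$. A stock is determined by its staircase. Counting non-increasing sequences gives
$$|\mathcal Y|\le h\binom{h+2h/\varepsilon}{h}\le h\,2^{h+2h/\varepsilon}=n^{O_\varepsilon(1)}.$$

If $F_x(0)\le2h/\varepsilon$, take $x'=y=x$. Otherwise, choose $U=2^u$ with $U\le\varepsilon F_x(0)/h<2U$, and set $F_y(j)=U\lfloor F_x(j)/U\rfloor$ and $F_y(h)=0$. For $j\ge u$ we have $F_y(j)=F_x(j)$. For $j<u$, the difference $F_y(j)-F_y(j+1)$ is a nonnegative multiple of $U$, hence of $2^j$. So $F_y$ defines a stock $y\in\mathcal Y$ with $y\preceq x$.

To obtain $x'$, remove from $x$ slots of exponent below $u$, largest first, until their total size is $U$ or none is left. The total cannot jump over $U$, since both it and $U$ are multiples of the current size. The loss is at most $U\le\varepsilon F_x(0)/h$.

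It remains to check $x'\preceq y$. For $j\ge u$, we have $F_{x'}(j)=F_y(j)$. For $j<u$, there are two cases. If a total of $U$ was removed at exponents at least $j$, then $F_{x'}(j)=F_x(j)-U\le F_y(j)$. Otherwise all slots with exponents in $[j,u)$ were removed, and $F_{x'}(j)=F_y(u)\le F_y(j)$. ∎

## Appendix E: Proof of Lemma 6

*Step 1: A schedule independent of the shift.* Take an optimal schedule with one sortie per customer, and write $\lambda=|a-b|$ for the truck's distance in a sortie. If $\lambda>f/\alpha$, then by continuity the drone can land at an earlier point of the segment for which equality holds, and the rest of the segment becomes a move. We may thus assume $\lambda\le f/\alpha=\tau$.

Park every sortie with $\lambda<\max\{\varepsilon\tau,1/\varepsilon\}$. This costs at most $\varepsilon\,\mathrm{OPT}+n/\varepsilon\le2\varepsilon\,\mathrm{OPT}$. Call the other sorties *moving*, and merge consecutive moves.

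Round both ends of each moving sortie to $g\mathbb Z^d$, where $g\ge1$ is the largest power of two not exceeding $\varepsilon\lambda$. Round the launch points of round trips to $\mathbb Z^d$. Join consecutive sorties by moves. These changes cost $O(\varepsilon\lambda)$ per moving sortie and $O(1)$ per round trip, so the new duration is $T\le(1+O(\varepsilon))\mathrm{OPT}$.

From now on, $a,b,\lambda,f,\tau$ refer to the new schedule. Each moving sortie satisfies
$$\lambda\ge1,\qquad\frac{\varepsilon f}{2\alpha}\le\lambda\le\frac{2f}{\alpha},\qquad g\ge\frac{\varepsilon\lambda}{4}.\tag{8}$$
Give it the largest size $\ell\le\lambda$, so that $\lambda\le(1+\varepsilon)\ell$.

Choose $S$ by Lemma 3. Let $G$ be the truck's route together with two copies of $\{a_p,p\}$ for each $p\in S\setminus\{o\}$, omitting loops. Then $G$ is connected, has even degrees, contains $S$ and has $O(n)$ edges. The added length is at most $2\varepsilon T$.

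*Step 2: Badly cut sorties.* Choose $v$ at random. For each customer $p$, let $s_p$ be the largest power of two not exceeding $\max\{f,1\}/\varepsilon^2$. If $\{a,p,b\}$ lies in one cell of side $s_p$, denote that cell by $C_p$. The customer will be served in the transition at $C_p$. Otherwise it pays $\pi_p$, and the truck's segment becomes a move. By (2), this has probability $O(\varepsilon^2)$. By (4), the expected total of these payments is $O(\varepsilon)T$.

Next, park each remaining moving sortie for which the smallest cell containing $a$ and $b$ has side greater than $\ell/\varepsilon$. By (2), this has probability $O(\varepsilon)$, so the expected cost is $O(\varepsilon)T$. Call the edges of the surviving moving sorties *protected*.

*Step 3: The route.* Apply Lemma 2 to $G$, with $G_0$ consisting of all vertices and all unprotected edges. The expected added length is $O(\varepsilon T+n)=O(\varepsilon)T$. Put the protected edges back. All degrees are even, and all vertices of $G$ lie in the component of $o$. Let $G^*$ be this component, after deleting pairs of parallel unprotected edges until at most two copies remain.

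Suppose that a protected edge leaves a cell $C$ of side $s$. Then $s<\ell/\varepsilon$, so $g>\varepsilon^2s/4$ by (8). Its end in $C$ is therefore an integer point of $(\varepsilon^2s/4)\mathbb Z^d$, and $C$ has at most $(4/\varepsilon^2)^d$ such points. Hence
$$B(C)=\partial_{G^*}C\cup(\{o\}\cap C)$$
has at most $2d\varepsilon^{-d}+(4/\varepsilon^2)^d+1\le R$ points. It gives a record of the subgraph of $G^*$ induced by $C$.

Add each edge at the smallest cell containing both of its ends, and declare each protected edge to be a slot of its size $\ell$. If that cell has side $s$, then $\ell\in[\varepsilon s,ds]$, as required.

*Step 4: The stocks.* Call a protected edge *open* at $C$ if both its ends lie in $C$, its cell $C_p$ is a proper ancestor of $C$, and its sortie has not been parked. We choose the stocks bottom-up, parking further sorties on the way. For each pair of tiles and each mantissa, we maintain that the stock formed by the open edges is $\preceq$ the stock in the state, with equality if the tiles differ.

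At a cell $C$ of side $s$, let $x$ be the merged stock. Let $z$ count the protected edges of unparked sorties that are to be served at $C$, and let $w$ count those that remain open. By induction and additivity, $w+z\preceq x$. Equality holds for distinct tiles, since such a pair receives only new slots and stocks of distinct tiles of the children.

If the tiles differ, take $y=w$. The ends of each edge counted by $w$ lie in different tiles, so $\varepsilon^3s<\ell/\varepsilon$. Thus $\ell\in[\varepsilon^4s,ds]$, and $y$ is permitted.

If the tiles coincide, apply Lemma 4(b) to $w$, noting that $F_w(0)\le T\le L$. This gives $w'\le w$ and $y\in\mathcal Y$ with $w'\preceq y\preceq w$. Then $y+z\preceq x$. Park the sorties counted by $w-w'$, leaving their edges in $G^*$. This restores the invariant. The sizes parked on one level sum to at most $(\varepsilon/h)T$, so the total cost of this parking is $O(\varepsilon)T$.

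*Step 5: The prices.* The tiles of $C_p$ have diameter $O(\varepsilon f)$. In particular, they are single points when $f=0$. A customer with a round trip, original or obtained by parking, uses the tile of its launch point. This tile lies in $C_p$ and is marked, and the price is at most $(1+O(\varepsilon))f/\alpha$.

A customer that keeps its slot has $\varepsilon^4s_p\le\alpha\ell\le s_p$ by (8), so the slot may be used at $C_p$. The length of its edge plus its price is at most
$$\lambda+\big[(1+O(\varepsilon))f/\alpha-\ell\big]^+\le(1+O(\varepsilon))\tau.$$

We have constructed a solution for every $v$, and its expected cost is at most $(1+O(\varepsilon))T$. Some shift attains this bound. ∎

## Appendix F: Proof of Theorem 2

After applying Lemma 1, we run the dynamic program of Section V for every shift. A cell has at most $K^d$ tiles, and there are $h/\varepsilon$ sizes. A state or transition is therefore specified by $O_\varepsilon(hK^{3d})$ polynomially bounded integers, which gives the running time. It remains to compare solutions with schedules in both directions.

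*From a solution to a schedule.* For a run with $m=1$, let the truck follow an Euler trail of $W$ from $a$ to $b$. If its slot is used, the sortie lasts at most $\max\{|W|,\ell\}$ plus the price in (5). If not, the trail is a sequence of moves.

For a run satisfying (6), cut an Euler tour of $W$ into $m$ pieces of equal length. Trim each piece to the part between its first and last node, and replace a piece without nodes by the point $a$. Every node that is a vertex of $W$ lies on a trimmed piece. Join $a$ and the ends of the pieces by a tree of moves, doubling edges so that the tree and the pieces together have even degrees. The cell of the run has side at most $\ell/\varepsilon$, so by (3) this costs $O((\ell/\varepsilon)m^{1-1/d})=O(\varepsilon m\ell)$.

Use the pieces as the truck's paths for the $m$ slots. Their ends lie within $O(\ell/\varepsilon)$ of $a$. Since $\alpha\ge\varepsilon^{-2}$, each flight time exceeds the estimate in (5) by at most $O(\varepsilon\ell)$. The run and its sorties therefore take at most $(1+O(\varepsilon))\max\{|W|,m\ell\}$ plus their prices.

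All these operations, together with the other edges of the main graph and the round trips, form a connected multigraph with even degrees. Every sortie starts and ends at a node. Take an Euler tour and shortcut all points that are not nodes. This gives a schedule for (P2) whose duration is at most $1+O(\varepsilon)$ times the cost of the solution.

*From a schedule to runs.* Take an optimal schedule with $O(n)$ segments, all joining nodes. Its operations form the main graph. Each sortie that is not a round trip has $\tau\ge1$. Give it the least size $\ell\ge\tau$. Group these sorties by their size $\ell$ and by the cube containing their launch point in a fixed grid of side $\ell$. A group of $m$ sorties is treated according to three cases.

*Case 1: $m<m_0$.* Each sortie becomes a run of multiplicity one, with $W=\Gamma$.

*Case 2: $m\ge m_0$ and $\alpha<\varepsilon^{-2}$.* Cancel the flights and turn the paths into moves. Add to the main graph a doubled spanning tree on the $m$ customers and one launch point. These points have diameter $O(\alpha\ell)$, so the cost is $O(\alpha\ell m^{1-1/d})=O(\varepsilon m\ell)$.

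*Case 3: $m\ge m_0$ and $\alpha\ge\varepsilon^{-2}$.* Take a spanning tree on the ends of the sorties, with edges doubled so that it has the same degree parities as the $m$ edges $\{a,b\}$. Its length is $O(\ell m^{1-1/d})=O(\varepsilon m\ell)$. One copy replaces those $m$ edges in the main graph. A second copy, together with the $m$ paths, forms a connected multigraph $W$ with even degrees. Make $W$ a run of multiplicity $m$ attached at one of the launch points.

The result does not depend on $v$. Its moves, round trips and runs cost at most $(1+O(\varepsilon))\mathrm{OPT}$ in total. All its graphs together have $O(n)$ edges, and each $W$ has diameter $O(\ell)$.

*From runs to a solution.* Choose $v$ at random. For a run of size $\ell$, let $s$ be the power of two with $\ell\in[\varepsilon s,2\varepsilon s)$. By (2), the probability that $W$ is not inside a cell $Q$ of side $s$ is $O(\varepsilon)$. In that event, substitute $W$ for the run's edge in the main graph, and serve each of its drone customers by a round trip from the nearer end of the original sortie. This costs $O(m\ell)$, so the expected total is $O(\varepsilon)\mathrm{OPT}$.

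Apply Lemma 2 separately to each surviving $W$, whose replacement stays in $Q$. Apply it also to the non-run edges of the main graph. For this application, take $G$ to be the union of the original non-run edges and all the graphs $W$, so that $G$ does not depend on $v$. Discard superfluous components and pairs of parallel edges as in Appendix E. The expected added length is $O(\varepsilon\,\mathrm{OPT}+n)=O(\varepsilon)\mathrm{OPT}$.

A cell admits at most $1/\varepsilon$ sizes and meets $O(\varepsilon^{-d})$ grid cubes for each. It therefore has $O(\varepsilon^{-d-1}m_0)\le R'$ runs. For a run graph, let $B(C)$ consist of its boundary vertices in $C$ and those of $a,b$ that lie in $C$. For the main graph, take the boundary vertices of its non-run edges, together with $o$ and the ends of runs of proper ancestors, whenever these lie in $C$. These sets give records within the permitted bounds.

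It remains to bound the prices. By (2), the smallest cell containing two distinct fixed points $x,y$ has expected side at most $2dh|x-y|$. The tiles of a cell of side $s$ have diameter $O(s/K)$. Serve each round trip at the smallest cell containing its launch point and its customer. If the two coincide, the customer is served at the leaf. The expected excess of the price over the flight time is an $O(h/K)=O(\varepsilon^2)$ fraction of that time. For the round trips that depend on $v$, we bound the excess by charging it whether or not the run survives.

Serve a drone customer $p$ of a surviving run at the smallest cell containing $Q$ and $p$. Since $|a-p|=O(\alpha\ell)$, the side of this cell is bounded by a random variable of mean $O(\ell/\varepsilon+h\alpha\ell)$. The tiles thus add $O(\varepsilon\ell)$ to the estimated flight time in expectation. In Case 3, moving the ends of the flight to $a$ adds a further $O(\ell/\alpha)=O(\varepsilon\ell)$. The original flight time was at most $\ell$, so the expected price in (5) is $O(\varepsilon\ell)$.

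Summing over all customers, the solution has expected cost at most $(1+O(\varepsilon))\mathrm{OPT}$, and some shift attains this bound. Rescaling $\varepsilon$ proves the theorem. ∎
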